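\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sob}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title{A Direct Proof of Optimal Regularity in the Obstacle Problem for
Parabolic Non-divergence Operators of H\"ormander Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Frentz established optimal regularity, in the interior and up to the
initial state, for the obstacle problem for parabolic non-divergence operators
with H\"older coefficients on a homogeneous Carnot group. We give a short proof
of both theorems which treats $\CC^{0,\alpha}_X$, $\CC^{1,\alpha}_X$ and
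$\CC^{2,\alpha}_X$ obstacles together. It uses neither blow-up nor the parabolic
Harnack inequality. The growth at contact points comes from the Schauder
estimate and Taylor's formula in one variable, and the initial state is handled
by one explicit barrier.
\end{abstract}

\section{Introduction}

Let $X=(X_1,\dots,X_q)$ be smooth vector fields on $\R^n$ which satisfy
H\"ormander's rank condition, and which are left invariant and homogeneous of
degree one on a homogeneous Lie group $\mathbf G=(\R^n,\circ,\delta_\lambda)$.
Given a bounded domain $\Omega\subset\R^n$ and $T>0$, we study the operator
\[
\HH=\sum_{i,j=1}^q a_{ij}(x,t)X_iX_j+\sum_{i=1}^q b_i(x,t)X_i-\partial_t
\]
in $\Omega_T=\Omega\times(0,T]$. The matrix $(a_{ij})$ is symmetric, and for some
$\Lambda\ge1$ and $\alpha\in(0,1)$,
\begin{equation}\label{coef}
\Lambda^{-1}|\xi|^2\le\sum_{i,j=1}^q a_{ij}\xi_i\xi_j\le\Lambda|\xi|^2
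\quad(\xi\in\R^q),\qquad a_{ij},\,b_i\in\CC^{0,\alpha}_X(\Omega_T).
\end{equation}
The function spaces are recalled in Section \ref{sec:spaces}. Let $f,g,\varphi$ be
continuous on $\overline\Omega_T$, with $g\ge\varphi$ there. A \emph{strong
solution} of the obstacle problem is a function
$u\in\Sob^1_{X,\loc}(\Omega_T)\cap C(\overline\Omega_T)$ such that
\begin{equation}\label{obs}
\max\{\HH u-f,\ \varphi-u\}=0\ \text{ a.e. in }\Omega_T,\qquad
u=g\ \text{ on }\partial_p\Omega_T .
\end{equation}
For existence see \cite{FGN}. We prove the following two theorems, which are
Theorems 1.1 and 1.2 of Frentz \cite{F}, written with linear dependence on the
data. In both, $\Omega'\subset\subset\Omega$ is a domain, and $c$ depends only on
$\mathbf G$, $X$, $\Lambda$, $\alpha$, the $\CC^{0,\alpha}_X$ norms of the
coefficients, and the two cylinders.

\begin{theorem}\label{th1}
Assume \eqref{coef} and let $u$ be a strong solution of \eqref{obs}. Let
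$0<T''<T'<T$ and $D'=\Omega'\times(T'',T')$. Let $m\in\{0,1,2\}$ and suppose that
\[
M:=\|f\|_{\CC^{0,\alpha}_X(\Omega_T)}+\|\varphi\|_{\CC^{m,\alpha}_X(\Omega_T)}
+\|g\|_{L^\infty(\Omega_T)}<\infty .
\]
\begin{itemize}
\item[i)] If $m=0$, then $u\in\CC^{0,\alpha}_X(D')$ and
$\|u\|_{\CC^{0,\alpha}_X(D')}\le cM$.
\item[ii)] If $m=1$, then $u\in\CC^{1,\alpha}_X(D')$ and
$\|u\|_{\CC^{1,\alpha}_X(D')}\le cM$.
\item[iii)] If $m=2$, then $u\in\Sob^{\infty}_X(D')$ and
$\|u\|_{\Sob^{\infty}_X(D')}\le cM$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th2}
Assume \eqref{coef} and let $u$ be a strong solution of \eqref{obs}. Let
$0<T'<T$ and $D'=\Omega'\times(0,T']$. Let $m\in\{0,1,2\}$ and suppose that
\[
M:=\|f\|_{\CC^{0,\alpha}_X(\Omega_T)}+\|\varphi\|_{\CC^{m,\alpha}_X(\Omega_T)}
+\|g\|_{\CC^{m,\alpha}_X(\Omega_T)}<\infty .
\]
Then statements i)--iii) of Theorem \ref{th1} hold with this $D'$ and this $M$.
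\end{theorem}

Interior regularity in obstacle problems is usually derived from a bound on the
growth of $u$ at contact points. For the Laplacian, Caffarelli and Kinderlehrer
\cite{CK} obtained such bounds from the Harnack inequality; see \cite{DGS,MM} for
sub-Laplacians. The parabolic Harnack inequality controls only earlier times, so
more is needed. The blow-up method of \cite{CKS,CPS} was applied to non-smooth
obstacles in \cite{PS,Sh,Du}, to Kolmogorov operators in \cite{FNPP}, and to the
present operators in \cite{F}. For Euclidean problems with zero obstacle, Audrito
and Kukuljan \cite[Section 5]{AK} avoid blow-up by using the Harnack inequality
inside a backward paraboloid and a barrier outside it.

Regularity up to the initial state was studied in \cite{N,Sh} for uniformly
parabolic operators and in \cite{NPP} for Kolmogorov operators. The treatment in
\cite{F} follows \cite{NPP}. It combines a further blow-up with estimates for the
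Cauchy--Dirichlet problem that are derived from Gaussian bounds. Altogether
\cite{F}, which contains the only proof of the two theorems known to us, uses
three arguments by contradiction, two-sided Gaussian bounds and the invariant
Harnack inequality of \cite{BBLU}, followed by a case analysis for each $m$.

Our proof starts from the observation that a much weaker inequality than
Harnack's is enough. If $h\ge0$ and $\HH h=0$ in a cylinder $C_r$, then for small
$\theta$,
\begin{equation}\label{idea}
\sup_{C_{\theta r}}h\le c\Big(\inf_{C_{\theta r}}h
+\theta^{2+\alpha}\sup_{C_r}h\Big).
\end{equation}
This follows from the Schauder estimate by calculus, and it has no time lag. The
remainder does no harm, since the growth rate $\gamma$ that we want to prove is at
most $2$. In $C_r$, the function $u$ minus a Taylor polynomial of $\varphi$ is
within $cr^\gamma$ of such an $h$. Iterating \eqref{idea} therefore gives the
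growth at contact points, forward and backward in time and for all $m$ at once.
At the initial state one barrier suffices. From the linear theory we take the
Schauder estimate, the solvability of the Cauchy--Dirichlet problem and the
comparison principle. The fundamental solution appears only when we verify the
comparison principle in the large class $\Sob^1_{X,\loc}$, a step which is taken
for granted in \cite{F}.

Several ingredients are borrowed. Comparing $u$ with a solution of the linear
equation is an idea from \cite{CK}, and it occurs inside the blow-up arguments
of \cite{Sh,FNPP,F}. The proof of \eqref{idea} adapts Glaeser's gradient bound for
nonnegative functions \cite{G} (see \cite{LN} for elliptic versions), and then
integrates a logarithmic gradient bound, as in \cite{LY}. The passage from
polynomial approximation to H\"older norms is Campanato's \cite{Ca}.

Section 2 fixes notation. Section 3 contains the linear theory, including
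\eqref{idea}, and Section 4 the estimates for the obstacle problem. The two
theorems are deduced in Sections 5 and 6. Section 7 contains some remarks.

\section{Preliminaries}

\subsection{Homogeneous Lie groups}

The facts recalled here can be found in \cite{BLU}. As in \cite{F}, we normalize
so that $X_i(0)=e_i$ and
$\delta_\lambda x=(\lambda^{\sigma_1}x_1,\dots,\lambda^{\sigma_n}x_n)$, with
integers $1=\sigma_1=\dots=\sigma_q<\sigma_{q+1}\le\dots\le\sigma_n$. Then
$X_ix_j=\delta_{ij}$ for $i,j\le q$. We write $x'=(x_1,\dots,x_q)$.

The Carnot--Carath\'eodory distance $d(x,y)$ is the infimum of the times needed
to join $x$ to $y$ by a \emph{subunit} curve, that is, a curve with velocity
$\sum\xi_i(\tau)X_i$ where $|\xi(\tau)|\le1$. It is continuous, left invariant
and homogeneous of degree one. Its open balls are denoted by $B_r(x)$. The flow
of a left invariant field consists of right translations and preserves Lebesgue
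measure.

Points of the group $\mathbf G\times\R$ are written $z=(x,t)$ and $\zeta=(y,s)$.
We put $\delta_\lambda z=(\delta_\lambda x,\lambda^2t)$ and
\[
d_p(z,\zeta)=\big(d(x,y)^2+|t-s|\big)^{1/2},\qquad
C_r(z)=B_r(x)\times(t-r^2,t+r^2).
\]
We omit the center when it is fixed. For $U=V\times(t_1,t_2)$ we let
$\partial_pU=(\overline V\times\{t_1\})\cup(\partial V\times(t_1,t_2))$.
Finally, $D=\Omega\times(0,T)$ and $K=1+\sup|b|$, where $b=(b_1,\dots,b_q)$.

\subsection{Function spaces and polynomial approximation}\label{sec:spaces}

Let $Xv=(X_1v,\dots,X_qv)$, and let $\nabla^2v$ denote the collection of all
$X_iX_jv$ together with $\partial_tv$. The norm of $\Sob^p_X$ is the sum of the
$L^p$ norms of $v$ and of the components of $Xv$ and $\nabla^2v$. With
$[v]_\alpha=\sup_{z\ne\zeta}|v(z)-v(\zeta)|/d_p(z,\zeta)^\alpha$, the H\"older
norms are
\begin{align*}
\|v\|_{\CC^{0,\alpha}_X}&=\sup|v|+[v]_\alpha,\\
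\|v\|_{\CC^{1,\alpha}_X}&=\|v\|_{\CC^{0,\alpha}_X}+\|Xv\|_{\CC^{0,\alpha}_X}
+\sup_{z\ne\zeta}\frac{|v(\zeta)-v(z)-Xv(z)\cdot(y'-x')|}{d_p(z,\zeta)^{1+\alpha}},\\
\|v\|_{\CC^{2,\alpha}_X}&=\|v\|_{\CC^{0,\alpha}_X}+\|Xv\|_{\CC^{0,\alpha}_X}
+\|\nabla^2v\|_{\CC^{0,\alpha}_X},
\end{align*}
where the norms of components are summed. Convolution on the left with a smooth
approximate identity of $\mathbf G\times\R$ commutes with $X_i$ and $\partial_t$.
This provides smooth approximations in $\Sob^1_{X,\loc}$, and it justifies the
usual calculus along subunit curves when the derivatives involved are continuous.

Fix $m\in\{0,1,2\}$, and let $\gamma=\alpha$, $1+\alpha$, $2$ respectively. If
$m=0$, let $\PP$ be the space of constants and $P_zv=v(z)$. If $m\ge1$, let $\PP$
be the space of functions $\ell(y)=\ell(0)+\beta\cdot y'$ with $\beta\in\R^q$, and
let
\[
P_zv(y)=v(z)+Xv(z)\cdot(y'-x').
\]
For $\ell\in\PP$ the vector $X\ell$ is constant and $\HH\ell=b\cdot X\ell$. Along
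a subunit curve $\ell$ changes at rate at most $|X\ell|$, and this rate is
attained when $\xi$ is a constant unit vector parallel to $X\ell$. Hence
\begin{equation}\label{aff}
\sup_{B_r(x)}\ell=\ell(x)+r|X\ell|,\qquad\inf_{B_r(x)}\ell=\ell(x)-r|X\ell|.
\end{equation}

Let $I$ be an interval, and let $z=(x,t)$ and $\zeta$ lie in $B_r(x)\times I$.
Almost shortest curves from $x$ to $y$ stay in $B_r(x)$. Thus, with suprema taken
over $B_r(x)\times I$,
\begin{align}
|v(\zeta)-v(z)|&\le d(x,y)\sup|Xv|+|t-s|\sup|\partial_tv|,\label{mv1}\\
|v(\zeta)-v(z)-Xv(z)\cdot(y'-x')|&\le c\,d_p(z,\zeta)^2\sup|\nabla^2v|.\label{mv2}
\end{align}
For \eqref{mv2}, first replace $v(y,s)$ by $v(y,t)$, and then integrate twice
along the curve. By the definition of the norms if $m\le1$, and by \eqref{mv2} if
$m=2$, every $v$ with $\|v\|_{\CC^{m,\alpha}_X(\Omega_T)}\le1$ satisfies
\begin{equation}\label{tay}
|XP_zv|\le1,\qquad
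|v-P_zv|\le c\,d_p(z,\cdot)^\gamma\ \text{ in }B_r(x)\times(0,T),
\end{equation}
whenever $z=(x,t)\in D$ and $B_r(x)\subset\Omega$.

\section{Estimates for the linear operator}

We quote three results. The first is the Schauder estimate of
\cite[Theorem 1.1]{BB}, applied after a translation and a dilation. For $r\le1$
these operations preserve the bounds on the coefficients.

\begin{lemma}\label{schauder}
Let $r\le1$, $\overline{C_r}\subset D$ and $v\in\CC^{2,\alpha}_{X,\loc}(C_r)$.
Then
\[
\sup_{C_{r/2}}\big(r|Xv|+r^2|\nabla^2v|\big)
+r^{2+\alpha}[\nabla^2v]_{\alpha,C_{r/2}}
\le c\Big(\sup_{C_r}|v|+r^2\|\HH v\|_{\CC^{0,\alpha}_X(C_r)}\Big).
\]
\end{lemma}

The next two results concern compact subsets of $D$, so $\HH$ may be replaced by
a global extension as in \cite{BBLU}. By \cite[Theorem 6.5]{LU}, a bounded open
set can be approximated from inside by open sets with outer positive $d$-density.
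By \cite[Theorem 4.1]{U}, the Cauchy--Dirichlet problem is solvable in cylinders
over such sets. This gives the following.

\begin{lemma}\label{dirichlet}
If $\overline{C_r(z)}\subset D$, there is a cylinder $U=V\times(t-r^2,t+r^2)$,
with $V$ open and $C_{r/2}(z)\subset U\subset C_r(z)$, which has the following
property. For all $F\in\CC^{0,\alpha}_X(D)$ and $G\in C(\overline U)$ there is
$h\in\CC^{2,\alpha}_{X,\loc}(U)\cap C(U\cup\partial_pU)$ with $\HH h=F$ in $U$ and
$h=G$ on $\partial_pU$.
\end{lemma}

\begin{lemma}\label{kernel}
For every open $U\subset\subset D$ there is a kernel $\Gamma\ge0$ such that
\[
\sup_{\zeta\in U}\int_U\Gamma(z,\zeta)\,dz<\infty,\qquad
\phi(z)=-\int_U\Gamma(z,\zeta)\,\HH\phi(\zeta)\,d\zeta
\quad\text{for }\phi\in C_0^\infty(U).
\]
\end{lemma}

Here $\Gamma$ is the fundamental solution constructed in \cite{BBLU}. The bound
comes from integrating the upper Gaussian estimate \cite[Theorem 10.7]{BBLU}. The
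identity follows from the classical maximum principle \cite[Theorem 13.1]{BBLU},
since both sides solve the same Cauchy problem and vanish at spatial infinity.

\subsection{Auxiliary estimates}

We first check the comparison principle for strong solutions, using the convexity
argument familiar from Kato's inequality.

\begin{lemma}\label{comp}
Let $U=V\times(t_1,t_2)\subset D$ be open and let
$w\in\Sob^1_{X,\loc}(U)\cap C(U\cup\partial_pU)$. If $w\le0$ on $\partial_pU$ and
$\HH w\ge0$ a.e. in $\{w>0\}$, then $w\le0$ in $U$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. Take smooth functions $\Phi,\chi\ge0$ on $\R$, where $\Phi$
is convex and vanishes exactly on $(-\infty,\varepsilon]$, and $\chi$ is
nonincreasing and vanishes exactly on $[t_2-\varepsilon,\infty)$. The set
$\{w\ge\varepsilon/2,\ t\le t_2-\varepsilon\}$ is a compact subset of $U$. Let
$U'\subset\subset U$ be an open neighborhood of it, and let $w_k$ be
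mollifications of $w$. For large $k$ the function $\phi_k=\chi(t)\Phi(w_k)$ belongs
to $C_0^\infty(U')$, and
\[
\HH\phi_k=\chi\Phi'(w_k)\HH w_k+\chi\Phi''(w_k)\sum a_{ij}X_iw_kX_jw_k
-\chi'\Phi(w_k)\ge\chi\Phi'(w_k)\HH w_k .
\]
The right side converges in $L^1(U')$ to $\chi\Phi'(w)\HH w\ge0$. So the negative
part of $\HH\phi_k$ tends to $0$ in $L^1(U')$. As $\phi_k\ge0$, Lemma
\ref{kernel} shows that $\phi_k\to0$ in $L^1(U')$. Hence $\chi\Phi(w)=0$, so
$w\le\varepsilon$ for $t<t_2-\varepsilon$. Let $\varepsilon\to0$.
\end{proof}

The next lemma is the main point of the paper. Put
$\theta_0=\min\{1/4,\,1/(\Lambda K)\}$.

\begin{lemma}\label{key}
Let $r\le1$ and $\overline{C_r}\subset D$. Let $h\in\CC^{2,\alpha}_{X,\loc}(C_r)$
be bounded and nonnegative, with $\HH h=0$. Then \eqref{idea} holds for
$0<\theta\le\theta_0$, with $c$ independent of $\theta$ and $r$.
\end{lemma}

\begin{proof}
We may assume that $\sup_{C_r}h=1$. Put $\rho=\theta r$ and
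$\tilde h=h+\theta^{2+\alpha}$. Since $C_{2\rho}\subset C_{r/2}$, Lemma
\ref{schauder} gives
$\rho^{2+\alpha}[\nabla^2h]_{\alpha,C_{2\rho}}\le c\theta^{2+\alpha}$.

Fix a point of $C_\rho$ and a unit vector $\xi\in\R^q$, and let
$Y=\sum\xi_iX_i$. Starting from this point, move by $\pm\rho^2$ in time, or by
$\pm\rho$ along the flow of $Y$. These paths stay in $C_{2\rho}$, where $h\ge0$.
So Taylor's formula in one variable gives, at the chosen point,
\[
0\le h\pm\rho^2\partial_th+c\theta^{2+\alpha},\qquad
0\le h\pm\rho Yh+\tfrac12\rho^2Y^2h+c\theta^{2+\alpha}.
\]
Choosing the signs, we get
\begin{equation}\label{gl}
\rho^2|\partial_th|\le c\tilde h,\qquad
\rho|Yh|\le c\tilde h+\tfrac12\rho^2Y^2h .
\end{equation}
Now let $\xi$ run through an orthonormal basis of eigenvectors of the matrix
$(a_{ij})$ at that point. Call the corresponding fields $Y_k$ and the eigenvalues
$\lambda_k\in[\Lambda^{-1},\Lambda]$. At that point the equation reads
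$\sum\lambda_kY_k^2h=\partial_th-b\cdot Xh$. Multiplying the second inequality in
\eqref{gl} by $\lambda_k$ and summing over $k$, we find
\[
\Lambda^{-1}\rho|Xh|\le c\tilde h+\tfrac12\rho^2\big(|\partial_th|+K|Xh|\big).
\]
Since $\rho K\le\Lambda^{-1}$, the last term can be absorbed on the left.
Together with the first inequality in \eqref{gl}, this proves
\[
\rho\,|X\log\tilde h|+\rho^2|\partial_t\log\tilde h|\le c\quad\text{in }C_\rho .
\]
By \eqref{mv1}, the oscillation of $\log\tilde h$ on $C_\rho$ is at most $c$.
Thus $\sup_{C_\rho}\tilde h\le c\inf_{C_\rho}\tilde h$, and \eqref{idea} follows.
\end{proof}

\section{Estimates for the obstacle problem}

From now on $u$ is a strong solution of \eqref{obs}. We may multiply
$u,f,g,\varphi$ by the same positive number, so it is enough to prove the theorems
when $M\le1$, with the bound $c$ in place of $cM$. We assume that $M\le1$.

We will use the following \emph{barrier principle}. Let $U$ be as in Lemma
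\ref{comp}, and let $W_\pm\in\Sob^1_{X,\loc}(U)\cap C(U\cup\partial_pU)$ satisfy
\begin{equation}\label{bar}
\HH W_+\le f\le\HH W_-\ \text{ and }\ W_+\ge\varphi\ \text{ in }U,\qquad
W_-\le u\le W_+\ \text{ on }\partial_pU .
\end{equation}
Then $W_-\le u\le W_+$ in $U$. Indeed, Lemma \ref{comp} applies to $W_--u$ because
$\HH u\le f$ a.e. It applies to $u-W_+$ because $u>\varphi$, and hence $\HH u=f$
a.e., on $\{u>W_+\}$. Taking $U=D$ and $W_\pm=\pm(1+t)$, we see that
$|u|\le1+T$.

Let $\FF=\{u=\varphi\}$ be the contact set, and define
\[
E(z,r)=\inf_{\ell\in\PP}\ \sup_{C_r(z)\cap D}|u-\ell| .
\]
Our goal is the bound $E(z,r)\le cr^\gamma$. It will follow from the next three
lemmas.

\begin{lemma}\label{step}
There are constants $\theta\in(0,1/8]$ and $c$ with the following property. Let
$r\le1$ and $\overline{C_r(z)}\subset D$, and put
$\omega(\rho)=\sup_{C_\rho(z)}|u-P_z\varphi|$. If $C_{\theta r}(z)$ meets $\FF$,
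then
\[
\omega(\theta r)\le\tfrac12\theta^\gamma\omega(r)+cr^\gamma .
\]
\end{lemma}

\begin{lemma}\label{interior}
Let $R\le1$, $\overline{C_R(z)}\subset D$ and $A\ge1$. Suppose that
$|u-p|\le AR^\gamma$ in $C_R(z)$ for some $p\in\PP$ with $|Xp|\le1$. Then
$E(z,r)\le cAr^\gamma$ for $0<r\le R$.
\end{lemma}

\begin{lemma}\label{initial}
Suppose that $\|g\|_{\CC^{m,\alpha}_X(\Omega_T)}\le1$. Let $z=(x,t)\in D$,
$R_0\le1$ and $\overline{B_{R_0}(x)}\subset\Omega$. Then, with $c$ depending also
on $R_0$,
\[
|u-P_zg|\le c\,(r+\sqrt t\,)^\gamma\quad\text{in }C_r(z)\cap D,\qquad 0<r\le R_0 .
\]
\end{lemma}

In the first two proofs all cylinders $C_\rho$ are centered at $z$, and
$P=P_z\varphi$. By \eqref{tay} we have $|f-\HH P|\le K$, and there is a constant
$c_0$ such that $|\varphi-P|\le c_0r^\gamma$ in $C_r$ whenever $C_r\subset D$.

\subsection{Proof of Lemma \ref{step}}

Take $U$ from Lemma \ref{dirichlet}, and solve
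\[
\HH h=0\ \text{ in }U,\qquad h=u-P+c_0r^\gamma\ \text{ on }\partial_pU .
\]
The boundary values are nonnegative because $u\ge\varphi$. So $h\ge0$ by Lemma
\ref{comp}. The functions
\[
W_\pm(y,s)=P(y)+h(y,s)\pm\big(c_0r^\gamma+K(s-t+r^2)\big)
\]
satisfy \eqref{bar}: we have $\HH W_\pm=\HH P\mp K$ and
$W_+\ge P+c_0r^\gamma\ge\varphi$, and the inequalities on $\partial_pU$ hold by
the choice of $h$. Since $r^2\le r^\gamma$, it follows that
\begin{equation}\label{close}
|u-P-h|\le cr^\gamma\quad\text{in }C_{r/2}.
\end{equation}
Hence $h\le\omega(r)+cr^\gamma$ in $C_{r/2}$, and $h\le cr^\gamma$ on
$\FF\cap C_{r/2}$. Let $\theta\le\theta_0/2$ and suppose that $C_{\theta r}$ meets
$\FF$. Lemma \ref{key}, with $(r/2,2\theta)$ in place of $(r,\theta)$, and
\eqref{close} give
\[
\omega(\theta r)\le c_1\theta^{2+\alpha}\omega(r)+cr^\gamma ,
\]
where $c_1$ does not depend on $\theta$. Fix $\theta$ so that
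$c_1\theta^\alpha\le1/2$, and note that $\theta^2\le\theta^\gamma$. \qed

\subsection{Proof of Lemma \ref{interior}}

Put $r_k=\theta^kR$, with $\theta$ from Lemma \ref{step}. Let
$N\in\{0,1,\dots,\infty\}$ be the number of integers $k\ge1$ for which $C_{r_k}$
meets $\FF$. Put $\rho=r_{N+1}$, and $\rho=0$ if $N=\infty$.

\medskip\noindent\textbf{Step 1.} We claim that for one of the functions
$\ell=p$ and $\ell=P$,
\begin{equation}\label{large}
\sup_{C_r}|u-\ell|\le cAr^\gamma\qquad\text{for }\rho/2<r\le R .
\end{equation}
It suffices to check this for $r=r_k$ with $0\le k\le N$. If $N=0$, take
$\ell=p$. Otherwise there is a point $(y,s)\in\FF\cap C_{\theta R}$. Consider
\[
L=p-P+(A+c_0)R^\gamma=(p-u+AR^\gamma)+(u-\varphi)+(\varphi-P+c_0R^\gamma).
\]
This element of $\PP$ is nonnegative on $B_R(x)$, and
$L(y)\le2(A+c_0)R^\gamma$. Since $B_{R/2}(y)\subset B_R(x)\subset B_{2R}(y)$,
\eqref{aff} gives first $R|XL|\le2L(y)$ and then $L\le5L(y)$ on $B_R(x)$.
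Therefore $\omega(R)\le cAR^\gamma$. By Lemma \ref{step}, the numbers
$\mu_k=r_k^{-\gamma}\omega(r_k)$ satisfy $\mu_{k+1}\le\mu_k/2+c$ for $k<N$. So
$\mu_k\le cA$ for $k\le N$, and \eqref{large} holds with $\ell=P$.

\medskip\noindent\textbf{Step 2.} It remains to consider $0<r\le\rho/2$, so let
$N<\infty$. Then $u>\varphi$, and hence $\HH u=f$ a.e., in $C_\rho$. Near any
point of $C_\rho$, Lemma \ref{dirichlet} provides a $\CC^{2,\alpha}_{X,\loc}$
solution of this equation with boundary values $u$, and it equals $u$ by Lemma
\ref{comp}. Thus $v=u-\ell$ belongs to $\CC^{2,\alpha}_{X,\loc}(C_\rho)$. Since
$|X\ell|\le1$, the function $\HH v=f-b\cdot X\ell$ has $\CC^{0,\alpha}_X$ norm at
most $c$. Lemma \ref{schauder} and \eqref{large} give
\[
\rho|Xv|+\rho^2|\nabla^2v|\le cA\rho^\gamma\quad\text{in }C_{\rho/2}.
\]
If $m=0$, let $j=1$ and use \eqref{mv1}. If $m\ge1$, let $j=2$ and use
\eqref{mv2}. In either case $j\ge\gamma$, and
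\[
E(z,r)\le\sup_{C_r}|v-P_zv|\le cA\rho^\gamma(r/\rho)^j\le cAr^\gamma .
\]
This completes the proof. \qed

\subsection{Proof of Lemma \ref{initial}}

After a left translation, $x=0$. Put $U=B_{R_0}(0)\times(0,T)$ and
$\varepsilon=r+\sqrt t\le1+\sqrt T$. With $k=\sigma_n!$, define
\[
\psi(y)=\Big(\varepsilon^{2k}+\sum_{j=1}^n y_j^{2k/\sigma_j}\Big)^{1/k}.
\]
As a function of $(\varepsilon,y)\ne(0,0)$, this is smooth, positive and
homogeneous of degree two under
$(\varepsilon,y)\mapsto(\lambda\varepsilon,\delta_\lambda y)$. So $\psi$ is
comparable to $\varepsilon^2+d(0,y)^2$. Moreover $X_i\psi$ and $X_iX_j\psi$ are
homogeneous of degrees one and zero, so they are bounded in $U$ independently of
$\varepsilon$. We can therefore fix $K_1\ge1$, independent of $\varepsilon$, such
that $\HH(\psi+K_1s)\le-1$ in $U$. Let
\[
\Psi(y,s)=\varepsilon^{\gamma-2}\big(\psi(y)+K_1s\big).
\]
Because $\gamma\le2$, on $\overline U$ we have
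\[
\HH\Psi\le-c^{-1},\qquad
c\Psi\ge\varepsilon^{\gamma-2}\big(\varepsilon+d(0,y)+\sqrt s\,\big)^2
\ge\big(\varepsilon+d(0,y)+\sqrt s\,\big)^\gamma\ge d_p(z,\zeta)^\gamma .
\]
By \eqref{tay}, $|g-P_zg|\le c\Psi$ on $\overline U$. On the lateral boundary of
$U$ we have $c\Psi\ge R_0^\gamma$ and $|u-P_zg|\le c$. Also $u=g$ at $s=0$,
$g\ge\varphi$ in $U$, and $|f-\HH P_zg|\le K$. Consequently
$W_\pm=P_zg\pm A\Psi$ satisfy \eqref{bar} for a large constant $A$ independent of
$z$ and $r$. Hence $|u-P_zg|\le A\Psi$ in $U$. In $C_r(z)\cap D$ we have
$d(0,y)\le\varepsilon$ and $s\le\varepsilon^2$, so $\Psi\le c\varepsilon^\gamma$
there. \qed

\section{Proof of Theorem \ref{th1}}

Choose $R_0\le1$ such that $\overline{C_{R_0}(z)}\subset D$ for all $z\in D'$.
Lemma \ref{interior}, with $R=R_0$, $p=0$ and $A=(1+T)R_0^{-\gamma}$, gives
\begin{equation}\label{camp}
E(z,r)\le cr^\gamma\qquad\text{for }z\in D',\ 0<r\le R_0 .
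\end{equation}
We now deduce i)--iii) by Campanato's argument. We use only \eqref{camp}, the
bound $|u|\le1+T$, and the inclusion $B_{R_0}(x)\subset\Omega$ for $x\in\Omega'$.

If $m=0$ and $d_p(z,\zeta)<r\le R_0$, then $|u(z)-u(\zeta)|\le2E(z,r)$. As $u$ is
bounded, this proves i).

Let $m\ge1$, so that $\gamma>1$. Choose $\ell_{z,r}\in\PP$ with
$|u-\ell_{z,r}|\le cr^\gamma$ in $C_r(z)\cap D$. Suppose that $z,\zeta\in D'$,
$r/2\le r'\le r\le R_0$ and $C_{r'}(\zeta)\subset C_r(z)$. Then
$|\ell_{z,r}-\ell_{\zeta,r'}|\le cr^\gamma$ on $B_{r'}(y)$, and \eqref{aff} gives
\begin{equation}\label{slopes}
|X\ell_{z,r}-X\ell_{\zeta,r'}|\le cr^{\gamma-1}.
\end{equation}
Taking $\zeta=z$ and summing a geometric series, we see that
$\beta(z)=\lim_{r\to0}X\ell_{z,r}$ exists and that
$|X\ell_{z,r}-\beta(z)|\le cr^{\gamma-1}$. The case $r=R_0$ and \eqref{aff} show
that $|\beta|\le c$. We claim that, for $z,\zeta\in D'$,
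\begin{equation}\label{final}
\begin{split}
|u(\zeta)-u(z)-\beta(z)\cdot(y'-x')|&\le c\,d_p(z,\zeta)^\gamma,\\
|\beta(\zeta)-\beta(z)|&\le c\,d_p(z,\zeta)^{\gamma-1}.
\end{split}
\end{equation}
If $0<d_p(z,\zeta)\le R_0/2$, take $r=2d_p(z,\zeta)$, so that
$C_{r/2}(\zeta)\subset C_r(z)$. The first inequality follows by comparing $u$ with
$\ell_{z,r}$ at $z$ and at $\zeta$, since $|y'-x'|\le d(x,y)$. The second follows
from \eqref{slopes} with $r'=r/2$. For the remaining pairs both inequalities hold
because $u$ and $\beta$ are bounded.

The first inequality in \eqref{final} shows that $Xu=\beta$ and that $u$ is
Lipschitz with respect to $d_p$. For $m=1$, \eqref{final} therefore proves ii).
For $m=2$, it shows that $u$ is Lipschitz in $t$ and that $Xu$ is Lipschitz along
the flows of the $X_i$, with constants at most $c$. These flows preserve Lebesgue
measure, so the bounded difference quotients converge to $\partial_tu$ and
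$X_iX_ju$ in the sense of distributions. Hence $|\nabla^2u|\le c$ a.e. in $D'$,
which proves iii). \qed

\section{Proof of Theorem \ref{th2}}

Choose $R_0\le1$ such that $T'+R_0^2<T$ and $\overline{B_{R_0}(x)}\subset\Omega$
for all $x\in\Omega'$. Given $z=(x,t)\in D'$, put $R=\min\{R_0,\sqrt t/2\}$. Then
$\overline{C_R(z)}\subset D$ and $\sqrt t\le cR$. By Lemma \ref{initial},
\[
|u-P_zg|\le cr^\gamma\quad\text{in }C_r(z)\cap D,\qquad R\le r\le R_0 .
\]
This is \eqref{camp} for $r\ge R$. The case $r=R$ allows us to apply Lemma
\ref{interior} with $p=P_zg$, which gives \eqref{camp} for $r\le R$. Statements
i)--iii) now follow from \eqref{camp} as in Section 5. \qed

\section{Generalizations and concluding remarks}

The regularity of $\varphi$ and $g$ was used only through their sup norms and
\eqref{tay}. In part iii) of both theorems it is therefore enough to assume
\eqref{tay} with $\gamma=2$, and H\"older continuity of their second derivatives
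is not needed. For the same reason, the H\"older exponent of $\varphi$ and $g$ in
parts i) and ii) need not be the one of $f$ and of the coefficients.

We used the group structure for the uniformity of the constant in Lemma
\ref{schauder}, for the class $\PP$, for the barrier $\psi$ and for mollification.
The question raised in \cite[Section 7]{F}, whether the theorems hold for general
H\"ormander vector fields, is not addressed here.

\begin{thebibliography}{FNPP}

\bibitem[AK]{AK} A. Audrito, T. Kukuljan, \emph{Regularity theory for fully
nonlinear parabolic obstacle problems}, arXiv:2208.14791.

\bibitem[BB]{BB} M. Bramanti, L. Brandolini, \emph{Schauder estimates for
parabolic nondivergence operators of H\"ormander type}, J. Differential Equations
234 (2007), 177--245.

\bibitem[BBLU]{BBLU} M. Bramanti, L. Brandolini, E. Lanconelli, F. Uguzzoni,
\emph{Non-divergence equations structured on H\"ormander vector fields: heat
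kernels and Harnack inequalities}, Mem. Amer. Math. Soc. 204 (2010), no. 961.

\bibitem[BLU]{BLU} A. Bonfiglioli, E. Lanconelli, F. Uguzzoni, \emph{Stratified
Lie Groups and Potential Theory for their Sub-Laplacians}, Springer, 2007.

\bibitem[Ca]{Ca} S. Campanato, \emph{Propriet\`a di una famiglia di spazi
funzionali}, Ann. Scuola Norm. Sup. Pisa (3) 18 (1964), 137--160.

\bibitem[CK]{CK} L. Caffarelli, D. Kinderlehrer, \emph{Potential methods in
variational inequalities}, J. Analyse Math. 37 (1980), 285--295.

\bibitem[CKS]{CKS} L. Caffarelli, L. Karp, H. Shahgholian, \emph{Regularity of a
free boundary with application to the Pompeiu problem}, Ann. of Math. 151 (2000),
269--292.

\bibitem[CPS]{CPS} L. Caffarelli, A. Petrosyan, H. Shahgholian, \emph{Regularity
of a free boundary in parabolic potential theory}, J. Amer. Math. Soc. 17 (2004),
827--869.

\bibitem[DGS]{DGS} D. Danielli, N. Garofalo, S. Salsa, \emph{Variational
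inequalities with lack of ellipticity. I}, Indiana Univ. Math. J. 52 (2003),
361--398.

\bibitem[Du]{Du} L. Duque, \emph{The double obstacle problem on non divergence
form}, arXiv:1709.07072.

\bibitem[F]{F} M. Frentz, \emph{Regularity in the obstacle problem for parabolic
non-divergence operators of H\"ormander type}, arXiv:1210.4363.

\bibitem[FGN]{FGN} M. Frentz, E. G\"otmark, K. Nystr\"om, \emph{The obstacle
problem for parabolic non-divergence form operators of H\"ormander type},
J. Differential Equations 252 (2012), 5002--5041.

\bibitem[FNPP]{FNPP} M. Frentz, K. Nystr\"om, A. Pascucci, S. Polidoro,
\emph{Optimal regularity in the obstacle problem for Kolmogorov operators related
to American Asian options}, Math. Ann. 347 (2010), 805--838.

\bibitem[G]{G} G. Glaeser, \emph{Racine carr\'ee d'une fonction
diff\'erentiable}, Ann. Inst. Fourier 13 (1963), 203--210.

\bibitem[LN]{LN} Y. Y. Li, L. Nirenberg, \emph{Generalization of a well-known
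inequality}, in: Contributions to Nonlinear Analysis, Birkh\"auser, 2006,
365--370.

\bibitem[LU]{LU} E. Lanconelli, F. Uguzzoni, \emph{Potential analysis for a class
of diffusion equations: a Gaussian bounds approach}, J. Differential Equations
248 (2010), 2329--2367.

\bibitem[LY]{LY} P. Li, S.-T. Yau, \emph{On the parabolic kernel of the
Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem[MM]{MM} V. Magnani, A. Minne, \emph{Optimal regularity of solutions to
no-sign obstacle-type problems for the sub-Laplacian}, arXiv:1907.02372.

\bibitem[N]{N} K. Nystr\"om, \emph{On the behaviour near expiry for
multi-dimensional American options}, J. Math. Anal. Appl. 339 (2008), 644--654.

\bibitem[NPP]{NPP} K. Nystr\"om, A. Pascucci, S. Polidoro, \emph{Regularity near
the initial state in the obstacle problem for a class of hypoelliptic
ultraparabolic operators}, J. Differential Equations 249 (2010), 2044--2060.

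\bibitem[PS]{PS} A. Petrosyan, H. Shahgholian, \emph{Parabolic obstacle problems
applied to finance}, Contemp. Math. 439 (2007), 117--133.

\bibitem[Sh]{Sh} H. Shahgholian, \emph{Free boundary regularity close to initial
state for parabolic obstacle problem}, Trans. Amer. Math. Soc. 360 (2008),
2077--2087.

\bibitem[U]{U} F. Uguzzoni, \emph{Cone criterion for non-divergence equations
modeled on H\"ormander vector fields}, Lect. Notes Semin. Interdiscip. Mat. 6
(2007), 227--241.

\end{thebibliography}
\end{document}
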